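\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A sharp criterion for dominated splittings]{A sharp criterion for dominated splittings of non-injective operator cocycles on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi and Gourmelon characterized dominated splittings of invertible matrix cocycles by an exponential gap between singular values, and Blumenthal and Morris extended their theorem to injective operators on a Banach space. We remove both the injectivity and the exponential rate. A cocycle of arbitrary bounded operators is dominated if and only if a certain ratio $\rho_n$ of Gelfand numbers, which compares a product of length $n$ with its extension at \emph{both} ends, is $o(n^{-2})$. The exponent is optimal. We also find the exact threshold for $\limsup n^2\rho_n$, which is $1$ in Hilbert spaces for every index and $1/2$ in Banach spaces for index one. The result has a version without compactness or continuity, and a version in continuous time. Examples show that the original criterion of Blumenthal and Morris fails without injectivity, even for smooth $2\times2$ cocycles.
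\end{abstract}

\maketitle

\section{Introduction}

A dominated splitting is the uniform counterpart of the measurable decomposition given by the multiplicative ergodic theorem: the space splits continuously into two equivariant parts, one of which grows exponentially faster than the other. One would like to detect such a splitting from the sizes of the iterates alone, without knowing the subspaces in advance. This was achieved by Yoccoz \cite{Yo} for $SL_2(\R)$, by Bochi and Gourmelon \cite{BG} for $GL_d(\R)$, and by Blumenthal and Morris \cite{BM} for injective operators on a Banach space. All three criteria ask for an exponentially large gap between two consecutive singular values. In this article we determine what happens when the operators are not injective, and how large the gap really has to be.

We first fix our terms. Let $(V,|\cdot|)$ be a real or complex Banach space and let $1\le k<\dim V$ be an integer. A bijection $T$ of a nonempty set $X$ and a family $(A_x)_{x\in X}$ of bounded operators on $V$ generate the \emph{cocycle} $A^n_x=A_{T^{n-1}x}\cdots A_x$, with $A^0_x=\Id$. The cocycle is \emph{continuous} if $X$ is a topological space, $T$ is a homeomorphism and $x\mapsto A_x$ is continuous in operator norm. For an operator $P$ we write $m(P)=\inf_{|v|=1}|Pv|$, and
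\[
c_j(P)=\inf\{|P|_F| : F\text{ is a closed subspace of codimension less than }j\}
\]
for the $j$-th Gelfand number. In a Hilbert space this is the singular value $\sigma_j(P)$. A \emph{dominated splitting of index $k$} is a family of decompositions $V=\Ec(x)\oplus\Fc(x)$ into closed subspaces such that $\dim\Ec(x)=k$, $A_x\Ec(x)=\Ec(Tx)$, $A_x\Fc(x)\subset\Fc(Tx)$ and
\begin{equation}\label{eq:dom}
|A^n_x|_{\Fc(x)}|\le K\tau^n\, m(A^n_x|_{\Ec(x)})\qquad(x\in X,\ n\ge0)
\end{equation}
for some $K>0$ and $\tau\in(0,1)$. We denote by $\pi_x$ the projection onto $\Ec(x)$ along $\Fc(x)$. The splitting is \emph{continuous} if $\Ec$ and $\Fc$ are continuous in the metric recalled in \S\ref{sec:prelim}. Our starting point is the main result of \cite{BM}.

\begin{thm}[Blumenthal--Morris]\label{thm:BM}
A continuous cocycle of injective operators over a compact space has a continuous dominated splitting of index $k$ if and only if, for some $K>0$ and $\tau\in(0,1)$,
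\begin{equation}\label{eq:BM}
\max\{c_{k+1}(A^n_x),c_{k+1}(A^n_{Tx})\}<K\tau^nc_k(A^{n+1}_x)\qquad(x\in X,\ n\ge1).
\end{equation}
\end{thm}

Injectivity is used in \cite{BM} to prevent the cocycle from collapsing the upper subspace $\Ec$, and that paper does not decide whether it is needed. For Hilbert spaces, the earlier preprint \cite[Theorem 2]{Mo} asserts that it is not. Quas, Thieullen and Zarrabi \cite{QTZ} later treated non-injective sequences of operators, with no compactness or continuity, by adding to a form of \eqref{eq:BM} a second hypothesis called \emph{fast invertibility}. Sun and Zhang \cite{SZ} weakened that hypothesis for $2\times2$ matrices. In all of these works the gap is exponential.

Condition \eqref{eq:BM} extends a product at one end at a time. We extend it at both ends at once, and put
\begin{equation}\label{eq:rho}
\rho_n=\sup_{x\in X}\frac{|A_{T^{n+1}x}|\;c_{k+1}(A^n_{Tx})\;|A_x|}{c_k(A^{n+2}_x)}\qquad(n\ge0).
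\end{equation}
Here and below a quotient with zero denominator is read as $+\infty$. Set
\[
\theta_1=\frac12,\qquad \theta_k=\frac1{4k}\quad(k\ge2).
\]
Our main result is the following.

\begin{thm}\label{thm:main}
For a continuous cocycle of bounded operators over a compact space, the following are equivalent:
\begin{itemize}
\item[(a)] there is a continuous dominated splitting of index $k$;
\item[(b)] there are $K>0$ and $\tau\in(0,1)$ such that $c_{k+1}(A^n_{Tx})<K\tau^nc_k(A^{n+2}_x)$ for all $x\in X$ and $n\ge1$;
\item[(c)] $\limsup_{n\to\infty}n^2\rho_n<\theta_k$.
\end{itemize}
If $V$ is a Hilbert space, they are also equivalent to
\begin{itemize}
\item[(d)] $\limsup_{n\to\infty}n^2\rho_n\le1$.
\end{itemize}
\end{thm}

The next theorem shows that it was necessary to change the criterion, and that the rate cannot be improved.

\begin{thm}\label{thm:examples}
For every $k\ge1$, each of the following cocycles exists and has no continuous dominated splitting of index $k$:
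\begin{itemize}
\item[(i)] a $C^\infty$ cocycle on $\R^{k+1}$ over an irrational rotation, invertible except at one point, which satisfies \eqref{eq:BM};
\item[(ii)] a constant cocycle, given by a compact operator on a Hilbert space, which satisfies \eqref{eq:BM};
\item[(iii)] for any given $r>1$, a constant invertible cocycle on Euclidean $\R^{k+1}$ with $n^2\rho_n\to r$;
\item[(iv)] a constant invertible cocycle on $\R^{k+1}$ with the $\ell^1$ norm, with $n^2\rho_n\to1/2$.
\end{itemize}
\end{thm}

Thus injectivity cannot be deleted from Theorem \ref{thm:BM}, and the assertion of \cite{Mo} mentioned above does not hold. Example (i) should be compared with a triangular sequence of Alkorn and Zhang, discussed in \cite[Example 1]{SZ}, for which fast invertibility fails. That sequence converges to a nilpotent matrix, so it does not satisfy \eqref{eq:BM} once it is placed over a compact base.

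By (iii), the values taken by $\limsup n^2\rho_n$ in Hilbert spaces are exactly $0$ and the points of $(1,\infty]$, for every $k$. By (iv), the constant $\theta_1$ is best possible. For $k\ge2$ and general Banach spaces the best constant in (c) lies between $1/(4k)$ and $1/2$; we have not determined it.

When the operators are injective, Theorem \ref{thm:BM} can be strengthened in its own terms. One of the two inequalities in \eqref{eq:BM} is superfluous, and the other is needed only with a polynomial rate.

\begin{thm}\label{thm:injective}
Consider a continuous cocycle over a compact space. If every $A_x$ is injective, then there is a continuous dominated splitting of index $k$ if and only if
\[
\sup_{x\in X}\frac{c_{k+1}(A^n_{Tx})}{c_k(A^{n+1}_x)}=o(n^{-2}).
\]
If instead every $A_x$ has dense range, the same is true with $c_{k+1}(A^n_x)$ in the numerator.
\end{thm}

For invertible cocycles the condition reduces to $\sup_xc_{k+1}(A^n_x)/c_k(A^n_x)=o(n^{-2})$, which also sharpens the theorems of \cite{BG} and \cite{Yo}. For instance, a continuous $SL_2(\R)$ cocycle over a compact space is uniformly hyperbolic as soon as $\inf_x|A^n_x|/n\to\infty$.

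\medskip

Compactness plays only a small part in the proof. We call a dominated splitting \emph{uniform} if
\begin{equation}\label{eq:uniform}
\sup_{x\in X}|\pi_x|<\infty\qquad\text{and}\qquad\inf_{x\in X}\frac{m(A_x|_{\Ec(x)})}{|A_x|}>0 .
\end{equation}
In the next statement $X$ is just a set; the choice $X=\Z$ gives arbitrary two-sided sequences of operators.

\begin{thm}\label{thm:uniform}
For any cocycle, the following are equivalent:
\begin{itemize}
\item[(a)] there is a uniform dominated splitting of index $k$;
\item[(b)] there are $K>0$ and $\tau\in(0,1)$ such that $\rho_n\le K\tau^n$ for all $n\ge0$;
\item[(c)] every $\rho_n$ is finite, and either $\limsup n^2\rho_n<\theta_k$, or $V$ is a Hilbert space and $\limsup n^2\rho_n\le1$.
\end{itemize}
In this case, with $\Lambda=\prod_{n\ge0}(1+4k^3\rho_n)^{k(n+1)}$ and a constant $C_k$ depending only on $k$, the splitting can be chosen so that for all $x$ and $n$
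\begin{equation}\label{eq:bounds}
\begin{gathered}
|\pi_x|\le C_k\Lambda,\qquad m(A^n_x|_{\Ec(x)})\ge (C_k\Lambda)^{-1}c_k(A^n_x),\\
|A^n_x|_{\Fc(x)}|\le C_k\Lambda^2c_{k+1}(A^n_x).
\end{gathered}
\end{equation}
\end{thm}

The hypotheses of \cite{QTZ}, and those of \cite[Theorem 1]{SZ}, imply (b), so Theorem \ref{thm:uniform} contains the existence statements of both papers. In the other direction, Lemma \ref{lem:omega} below shows that (b) implies fast invertibility, so that the implication (b)$\Rightarrow$(a) could also be deduced from that lemma and \cite{QTZ}. The implication (c)$\Rightarrow$(a) requires a different argument. The bounds \eqref{eq:bounds} are expressed in different data from the explicit bounds of \cite{BM,QTZ}, and we do not claim that they supersede them.

\medskip

The result passes to continuous time. A cocycle over a flow $(\phi^t)_{t\in\R}$ of homeomorphisms of $X$ is a family of bounded operators $B^t_x$, $t\ge0$, with $B^0_x=\Id$ and $B^{s+t}_x=B^s_{\phi^tx}B^t_x$. Dominated splittings are defined as before, with equivariance and \eqref{eq:dom} required at all real times $t\ge0$.

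\begin{thm}\label{thm:flow}
Suppose that $X$ is compact, that $x\mapsto B^1_x$ is norm continuous, and that $\sup\{|B^t_x|:x\in X,\ 0\le t\le1\}<\infty$. Then $B$ has a continuous dominated splitting of index $k$ if and only if the cocycle $A_x=B^1_x$ over $T=\phi^1$ satisfies the equivalent conditions of Theorem \ref{thm:main}.
\end{thm}

By the uniform boundedness principle, this covers the strongly continuous cocycles of \cite[Theorem 3]{BM}, now without injectivity. We also record a consequence of the method for group representations.

\begin{cor}\label{cor:groups}
Let $\Gamma$ be a finitely generated group with word length $|\cdot|$, and let $\varphi\colon\Gamma\to GL(V)$ be a representation. If $c_{k+1}(\varphi(g))/c_k(\varphi(g))=o(|g|^{-2})$ as $|g|\to\infty$, then this ratio is at most $K\tau^{|g|}$ for some $K>0$ and $\tau\in(0,1)$.
\end{cor}

For $V=\R^d$ the conclusion implies that $\Gamma$ is word hyperbolic and $\varphi$ is $P_k$-Anosov, by \cite{KLP,BPS}. A quadratic gap already appears in the work of Gu\'eritaud, Guichard, Kassel and Wienhard \cite[Theorem 1.1]{GGKW}, where it is used to construct boundary maps; transversality is obtained there from a stronger hypothesis of coarsely linear growth.

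\medskip

We construct $\Ec$ and $\Fc$ as limits of approximate singular subspaces, following Raghunathan \cite{Ra} and Ruelle \cite{Ru}, as is done in \cite{BM,QTZ}. As in those two papers, the real difficulty is to show that the limits are transverse, and this comes down to showing that maximal $k$-dimensional volume growth is multiplicative up to a constant. Our approach is to regard the logarithm of the volume growth as a function of the two endpoints of a time interval, and to bound its mixed second difference by a multiple of $\rho_n$. This is close in spirit to the avalanche principle \cite{GS,DK}. Summing over a quadrant bounds the failure of multiplicativity by a multiple of $\sum_{j\le n}j\rho_j$, which explains the exponent $2$. To reach the exact threshold we write the second difference as the logarithm of a determinant $\det(\Id-\Theta)$, and show that the eigenvalues of $\Theta$ become negligible one after another.

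The necessary facts about volumes are collected in \S\ref{sec:prelim}. Theorems \ref{thm:main} and \ref{thm:uniform} are proved in \S\ref{sec:splitting}. In \S\ref{sec:consequences} we prove Theorems \ref{thm:injective} and \ref{thm:flow} and Corollary \ref{cor:groups}, and in \S\ref{sec:examples} we give the examples.

\section{Preliminaries on Gelfand numbers and volumes}\label{sec:prelim}

In this section all operators are bounded linear maps between Banach spaces. The symbols $\lesssim_k$ and $\asymp_k$ denote inequality and equality up to positive factors depending only on $k$.

\subsection{Subspaces and operators of finite rank}

The Gelfand numbers are non-increasing in $j$ and $1$-Lipschitz in the operator. They satisfy $c_j(BPB')\le|B|c_j(P)|B'|$, and $c_j(P)\ge m(P|_U)$ whenever $\dim U=j$. In particular $c_j(P)=0$ exactly when $P$ has rank less than $j$. If the domain of $P$ has dimension $j$, then $c_j(P)=m(P)$.

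For nonzero closed subspaces let $d_H(E,E')$ be the Hausdorff distance between their unit spheres, and let $\Gap(E,E')=\sup\{d(e,E'):e\in E,\ |e|=1\}$. We use the following standard facts.
\begin{itemize}
\item We have $d_H(E,E')\le2\max\{\Gap(E,E'),\Gap(E',E)\}$. The subspaces of dimension $k$ form a complete metric space under $d_H$, as do the closed subspaces of codimension $k$ \cite[Chapter IV, \S2]{Ka}.
\item Every $k$-dimensional subspace is the range of a projection of norm at most $\sqrt k$. For every $\delta>0$, every closed subspace of codimension $k$ is the kernel of a projection of norm at most $(1+\delta)\sqrt k$. These are the theorems of Kadec--Snobar and Garling--Gordon; see \cite[Chapter 1]{Pi}.
\item Every finite-dimensional normed space has an \emph{Auerbach basis}, that is, a basis of unit vectors whose coordinate functionals have norm one.
\end{itemize}

\begin{lem}\label{lem:rank}
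If $R$ has rank $k$, then $|Rv|\ge c_k(R)\,d(v,\ker R)$ for every $v$. If moreover $R'$ has rank at most $k$ and $|R-R'|\le\delta c_k(R)$ with $\delta\le1/2$, then $R'$ has rank $k$ and
\[
d_H(\ker R,\ker R')\le4\delta,\qquad d_H(\im R,\im R')\le4\delta .
\]
\end{lem}

\begin{proof}
If $v\notin\ker R$, the span of $\ker R$ and $v$ has codimension $k-1$, and the norm of $R$ on it is $|Rv|/d(v,\ker R)$. This proves the first claim. It follows that $\Gap(\ker R',\ker R)\le\delta$. It also follows that a unit vector of $\im R$ has preimages of norm at most $(1+\eta)/c_k(R)$ for every $\eta>0$, whence $\Gap(\im R,\im R')\le\delta$. Finally $c_k(R')\ge c_k(R)/2$, so $R'$ has rank $k$ and we may exchange $R$ and $R'$ at the cost of doubling $\delta$.
\end{proof}

\subsection{Volumes and determinants}

Put $D_0(P)=1$ and
\[
D_j(P)=\sup\big|\det\big(\ell_i(Pv_l)\big)_{i,l=1}^j\big|,
\]
where the vectors $v_l$ and functionals $\ell_i$ have norm at most one. The roots $D_j^{1/j}$ are known as Grothendieck numbers \cite{Ge}. The next lemma is standard, and we include its short proof.

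\begin{lem}\label{lem:D}
We have $D_j(BPB')\le|B|^jD_j(P)|B'|^j$, $D_j(P^*)=D_j(P)$, $D_j(BP)\le D_j(B)D_j(P)$, and
\begin{equation}\label{eq:Dc}
c_j(P)D_{j-1}(P)\le D_j(P)\le j^2c_j(P)D_{j-1}(P).
\end{equation}
In particular $D_k(P)\asymp_kc_1(P)\cdots c_k(P)$.
\end{lem}

\begin{proof}
The first claim is clear, and the second follows from Goldstine's theorem. For the third we may assume that $Pv_1,\dots,Pv_j$ are independent. Take an Auerbach basis $(e_r)$ of their span and extend its coordinate functionals $e_r^*$ with norm one. The matrix $(\ell_i(BPv_l))$ is then the product of $(\ell_i(Be_r))$ and $(e_r^*(Pv_l))$.

For the left half of \eqref{eq:Dc}, take $j-1$ vectors and functionals giving a determinant of modulus $\delta$, and let $F=\bigcap_i\ker(\ell_i\circ P)$. Adjoining a unit vector $v\in F$ and a functional norming $Pv$ gives a block triangular matrix, so $\delta|Pv|\le D_j(P)$. For the right half, let $F$ have codimension less than $j$. Given $v_1,\dots,v_j$, some combination $v=\sum a_lv_l$ with $\max|a_l|=1$ lies in $F$. Substituting $v$ for a vector $v_l$ with $|a_l|=1$ does not change the modulus of the determinant. Since $|v|\le j$, expansion along that column gives the bound $j^2|P|_F|D_{j-1}(P)$.
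\end{proof}

If $D_k(P)>0$ and $0\le s\le k$, then \eqref{eq:Dc} gives
\begin{equation}\label{eq:updown}
D_{k+s}(P)\le\big(4k^2c_{k+1}(P)\big)^sD_k(P),\qquad D_{k-s}(P)\le c_k(P)^{-s}D_k(P).
\end{equation}
Hence the quantity $G_s(P)=D_{k-s}(P)D_{k+s}(P)/D_k(P)^2$ satisfies
\begin{equation}\label{eq:G}
G_s(P)\lesssim_k\Big(\frac{c_{k+1}(P)}{c_k(P)}\Big)^s,\qquad G_s(BP)\le\Big(\frac{D_k(B)D_k(P)}{D_k(BP)}\Big)^2G_s(B)G_s(P),
\end{equation}
the second inequality holding whenever $D_k(BP)>0$. Also $G_1\asymp_kc_{k+1}/c_k$.

We fix an Auerbach basis in each $k$-dimensional normed space which occurs below. For a map $M$ between two such spaces, $\Det M$ denotes the modulus of the determinant of its matrix. It is multiplicative. Unit vectors and unit functionals have coordinates of modulus at most one, so the Cauchy--Binet formula shows that $D_s(M)$ is comparable to the largest modulus of an $s\times s$ minor of $M$. Together with \eqref{eq:Dc} and Jacobi's formula for the minors of an inverse, this gives, for invertible $M$ and $s\le k$,
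\begin{equation}\label{eq:det}
\Det M\asymp_kD_k(M),\qquad m(M)\gtrsim_k\frac{\Det M}{D_{k-1}(M)},\qquad D_s(M^{-1})\lesssim_k\frac{D_{k-s}(M)}{\Det M}.
\end{equation}

\subsection{A four-term inequality}

The following lemma is the reason for the form of \eqref{eq:rho}. Note that $\rho$ need not be small.

\begin{lem}\label{lem:four}
Suppose that $|B|,|B'|\le1$, $c_k(BPB')>0$ and $c_{k+1}(P)\le\rho\,c_k(BPB')$. Then
\[
D_k(BP)\,D_k(PB')\le(1+4k^3\rho)^k\,D_k(P)\,D_k(BPB').
\]
\end{lem}

\begin{proof}
Let $v_l,v'_l,\ell_i,\ell'_i$, for $1\le i,l\le k$, have norm at most one, and consider the $2k\times2k$ matrix
\[
H=\begin{pmatrix}H_{00}&H_{01}\\H_{10}&H_{11}\end{pmatrix}
=\begin{pmatrix}\ell'_i(Pv_l)&\ell'_i(PB'v'_l)\\ \ell_i(BPv_l)&\ell_i(BPB'v'_l)\end{pmatrix}.
\]
Every $j\times j$ minor of $H$ has modulus at most $D_j(P)$. We have
\[
\pm\det H_{10}\det H_{01}=\det\left(H-\begin{pmatrix}0&0\\0&H_{11}\end{pmatrix}\right).
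\]
Expanded as the determinant of a sum, the right side is a signed sum of products of a minor of $H_{11}$ with the complementary minor of $H$. Taking suprema and then using \eqref{eq:updown},
\begin{align*}
D_k(BP)D_k(PB')&\le\sum_{s=0}^k\binom ks^2D_{k-s}(BPB')D_{k+s}(P)\\
&\le D_k(P)D_k(BPB')\sum_{s=0}^k\binom ks^2(4k^2\rho)^s .
\end{align*}
The result follows because $\binom ks\le k^s$.
\end{proof}

\section{Constructing the dominated splitting}\label{sec:splitting}

Most of this section is occupied by the proof of the following proposition. Theorems \ref{thm:main} and \ref{thm:uniform} are deduced from it in \S\ref{ss:converse}.

\begin{prop}\label{prop:hard}
Condition \textup{(c)} of Theorem \ref{thm:uniform} implies that there is a uniform dominated splitting of index $k$ satisfying \eqref{eq:bounds}. If the cocycle is continuous, so is this splitting.
\end{prop}

Since $\rho_0<\infty$, no $A_x$ is zero. Dividing each $A_x$ by its norm changes neither the hypothesis nor the conclusion, so we assume that $|A_x|=1$ for all $x$. From now on the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the cocycle, but not on $x$ or on the times. The symbol $o(1)$ refers to $n\to\infty$, uniformly in $x$. The proof has four stages.
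\begin{itemize}
\item In \S\ref{ss:neighbour} we show that one extra factor changes the volume growth by a bounded ratio.
\item In \S\ref{ss:limits} we construct $\Ec$ and $\Fc$, without yet knowing that they are transverse.
\item In \S\ref{ss:frames}--\ref{ss:bootstrap} we compress the cocycle to $k$ dimensions and prove that volume growth is multiplicative up to a constant.
\item In \S\ref{ss:transverse} we deduce transversality and domination.
\end{itemize}

\subsection{Volume growth at neighbouring times}\label{ss:neighbour}

As every $\rho_n$ is finite, every $D_k(A^n_x)$ is positive. For $l,n\ge0$ define
\[
\omega_x(l,n)=\frac{D_k(A^l_{T^{-l}x})\,D_k(A^n_x)}{D_k(A^{l+n}_{T^{-l}x})}\ge1 .
\]

\begin{lem}\label{lem:omega}
We have
\begin{equation}\label{eq:omega}
\omega_x(l,n)\le k^{k/2}\prod_{i=0}^{l-1}\prod_{j=0}^{n-1}(1+4k^3\rho_{i+j})^k .
\end{equation}
Moreover
\begin{equation}\label{eq:FI}
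D_k(A^{n+1}_x)\asymp D_k(A^n_x)\asymp D_k(A^n_{Tx}),\qquad c_k(A^{n+1}_x)\asymp c_k(A^n_x)\asymp c_k(A^n_{Tx}).
\end{equation}
\end{lem}

\begin{proof}
Put $d(i,j)=D_k(A^{i+j}_{T^{-i}x})$. Lemma \ref{lem:four} gives
\[
\frac{d(i+1,j)\,d(i,j+1)}{d(i,j)\,d(i+1,j+1)}\le(1+4k^3\rho_{i+j})^k .
\]
The product of the left sides over $0\le i<l$ and $0\le j<n$ telescopes to $\omega_x(l,n)/d(0,0)$. By Hadamard's inequality $d(0,0)=D_k(\Id)\le k^{k/2}$, and \eqref{eq:omega} follows.

Since $\sum\rho_n<\infty$, both $\omega_x(1,n)$ and $\omega_x(n,1)$ are bounded. Also $c_{k+1}(\Id)=1$, so $c_k(A_x)\ge c_k(A^2_x)\ge1/\rho_0$ and $D_k(A_x)\gtrsim1$. This proves the first half of \eqref{eq:FI}. The second half follows from $D_k\asymp_kc_1\cdots c_k$, because no Gelfand number increases on composition with a contraction.
\end{proof}

\subsection{The upper and lower subspaces}\label{ss:limits}

Define
\[
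\eps_n=\sup_{x\in X}\frac{c_{k+1}(A^n_{Tx})}{c_k(A^{n+1}_x)} .
\]
Then $c_{k+1}(A^n_x)/c_k(A^n_x)\le\eps_n\le\rho_n$. With \S\ref{sec:consequences} in mind, we note that up to the end of Lemma \ref{lem:upper} we use only that $|A_x|\le1$ and that $\eps_n=O(n^{-2})$ for large $n$.

For large $n$ choose a closed subspace $F_n(x)$ of codimension $k$ with
\begin{equation}\label{eq:Fn}
|A^n_x|_{F_n(x)}|\le(1+1/n)\,c_{k+1}(A^n_x).
\end{equation}
If $c_{k+1}(A^n_x)=0$, this subspace is the kernel of $A^n_x$. Let $R^n_x=A^n_x\Pi$, where $\Pi$ is a projection with kernel $F_n(x)$ and norm at most $2\sqrt k$. Then
\begin{equation}\label{eq:R}
|A^n_x-R^n_x|\lesssim_kc_{k+1}(A^n_x),\qquad c_k(R^n_x)=(1+o(1))\,c_k(A^n_x).
\end{equation}
So for large $n$ the operator $R^n_x$ has rank $k$ and kernel $F_n(x)$. Put $E_n(x)=\im R^n_{T^{-n}x}$.

\begin{lem}\label{lem:upper}
The subspaces $E_n(x)$ converge, uniformly in $x$, to a $k$-dimensional subspace $\Ec(x)$. If the cocycle is continuous, so is $\Ec$.
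\end{lem}

\begin{proof}
By \eqref{eq:R},
\begin{equation}\label{eq:left}
|R^{n+1}_x-R^n_{Tx}A_x|\lesssim c_{k+1}(A^n_{Tx})\lesssim\eps_nc_k(R^{n+1}_x).
\end{equation}
By Lemma \ref{lem:rank}, for large $n$ the operator $R^n_{Tx}A_x$ has rank $k$, so its range is $E_n(T^{n+1}x)$, and this range is within $O(\eps_n)$ of $E_{n+1}(T^{n+1}x)$. Hence $(E_n)$ is uniformly Cauchy.

If the cocycle is continuous, \eqref{eq:R} gives, for each large $n$,
\begin{equation}\label{eq:cont}
\limsup_{y\to x}|R^n_y-R^n_x|\lesssim c_{k+1}(A^n_x)\lesssim\eps_nc_k(R^n_x).
\end{equation}
By Lemma \ref{lem:rank}, the oscillation of $E_n$ at every point is $O(\eps_n)$. The uniform limit is therefore continuous.
\end{proof}

\begin{lem}\label{lem:lower}
The subspaces $F_n(x)$ converge, uniformly in $x$, to a closed subspace $\Fc(x)$ of codimension $k$. We have $A_x\Ec(x)\subset\Ec(Tx)$ and $A_x\Fc(x)\subset\Fc(Tx)$. If the cocycle is continuous, so is $\Fc$.
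\end{lem}

\begin{proof}
We have $c_{k+1}(A^n_x)\le\rho_nc_k(A^{n+2}_{T^{-1}x})\le\rho_nc_k(A^{n+1}_x)$, so
\begin{equation}\label{eq:right}
|R^{n+1}_x-A_{T^nx}R^n_x|\lesssim\rho_nc_k(R^{n+1}_x).
\end{equation}
Comparing kernels in \eqref{eq:right} gives $d_H(F_{n+1}(x),F_n(x))\lesssim\rho_n$ for large $n$, which proves uniform convergence. Continuity follows from \eqref{eq:cont} as before. Comparing ranges in \eqref{eq:right} shows that $d_H(E_{n+1}(Tx),A_xE_n(x))\to0$. Comparing kernels in \eqref{eq:left} shows that $d_H(F_{n+1}(x),A_x^{-1}F_n(Tx))\to0$, where $A_x^{-1}$ denotes the preimage. The two inclusions follow in the limit.
\end{proof}

\subsection{Compressing to $k$ dimensions}\label{ss:frames}

Let $Z(x)=V/\Fc(x)$, let $q_x\colon V\to Z(x)$ be the quotient map, and let $\bar A_x\colon Z(x)\to Z(Tx)$ be the map induced by $A_x$. By a \emph{frame} we mean a choice, for every $x$, of a projection $w_x$ of $V$ onto $\Ec(x)$ and of a linear map $u_x\colon Z(x)\to V$ with $q_xu_x=\Id$, such that $|w_x|$ and $|u_x|$ are bounded. No continuity in $x$ is required. For each $\delta>0$, the projection theorems quoted in \S\ref{sec:prelim} provide a frame with both norms at most $(1+\delta)\sqrt k$. Given a frame, put
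\[
M^n_x=w_{T^nx}A^n_xu_x\colon Z(x)\to\Ec(T^nx).
\]

\begin{lem}\label{lem:frame}
Write $P=A^n_x$, $M=M^n_x$, $u=u_x$, $q=q_x$ and $w=w_{T^nx}$, and let $\iota$ be the inclusion of $\Ec(T^nx)$ in $V$. For all large $n$ and all $x$, the map $M$ is invertible and the following hold.
\begin{itemize}
\item[(i)] $m(M)\ge(1-o(1))c_k(P)$.
\item[(ii)] $PuM^{-1}=\iota+o(1)$ and $M^{-1}wP=q+o(1)$ in operator norm.
\item[(iii)] The Schur complement $S=P-PuM^{-1}wP$ equals $J'PJ$, where $J$ takes values in $F_n(x)$, $J=\Id-uq+o(1)$ and $J'=\Id-w+o(1)$.
\item[(iv)] $\Det M\asymp D_k(P)$ and $D_s(S)\lesssim D_{k+s}(P)/D_k(P)$ for $s\le k$, with constants depending only on $k$ and the bound for the frame.
\end{itemize}
\end{lem}

\begin{proof}
Let $R=R^n_x$ and $z\in Z(x)$. Since $d(uz,\Fc(x))=|z|$ and $F_n\to\Fc$ uniformly,
\begin{equation}\label{eq:uz}
d(uz,F_n(x))\ge(1-o(1))|z| .
\end{equation}
Lemma \ref{lem:rank} and \eqref{eq:R} now give $|Ruz|\ge(1-o(1))c_k(P)|z|$ and $|Puz-Ruz|\le o(1)|Ruz|$. As $Ruz\in E_n(T^nx)$ and $E_n\to\Ec$ uniformly, we also have $|wRuz-Ruz|\le o(1)|Ruz|$. Thus $Mz$ and $Puz$ both lie within $o(1)|Ruz|$ of $Ruz$. This proves (i) and the first half of (ii).

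By \eqref{eq:uz}, $V=F_n(x)\oplus\im u$. Write $v=Jv+uz$ accordingly. Then $|z|\le(1+o(1))|v|$, so $J$ is uniformly bounded and $qv-z=qJv$ has norm at most $o(1)|v|$. Hence $J=\Id-uq+o(1)$. Furthermore $M^{-1}wPv=z+M^{-1}wPJv$, and $|M^{-1}wPJ|=o(1)$ by (i) and \eqref{eq:Fn}. This completes (ii). With $J'=\Id-PuM^{-1}w$ we have $S=J'P$ and $Su=0$, so $S=SJ=J'PJ$, proving (iii).

Clearly $\Det M\lesssim D_k(P)$. Conversely $P=S+(PuM^{-1})M(M^{-1}wP)$, and $|S|\le o(1)c_k(P)$ by (iii). Using (ii), we get $c_j(P)\lesssim c_j(M)$ for $j\le k$, and so $D_k(P)\lesssim\Det M$. Finally, take vectors $v_1,\dots,v_s$ and functionals $\ell_1,\dots,\ell_s$ of norm at most one. Adjoin to them the images under $u$ of the basis of $Z(x)$, and the coordinate functionals of $\Ec(T^nx)$ composed with $w$. By Schur's formula, the resulting $(k+s)\times(k+s)$ determinant of $P$ has modulus $\Det M\cdot|\det(\ell_i(Sv_l))|$. Thus $\Det M\cdot D_s(S)\lesssim D_{k+s}(P)$.
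\end{proof}

Part (ii) and equivariance give three limits, in the first of which $n$ is fixed:
\begin{align}
A^n_x|_{\Ec(x)}&=\lim_{l\to\infty}M^{l+n}_{T^{-l}x}(M^l_{T^{-l}x})^{-1},\label{eq:lim1}\\
\bar A_x&=\lim_{l\to\infty}(M^l_{Tx})^{-1}M^{l+1}_x,\label{eq:lim2}\\
q_x|_{\Ec(x)}&=\lim_{l\to\infty}(M^l_x)^{-1}M^{2l}_{T^{-l}x}(M^l_{T^{-l}x})^{-1}.\label{eq:lim3}
\end{align}
Take determinants in \eqref{eq:lim1} with $n=1$ and in \eqref{eq:lim2}. By (iv), \eqref{eq:FI} and \eqref{eq:det}, there is $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
m(A_x|_{\Ec(x)})\ge\kappa,\qquad m(\bar A_x)\ge\kappa\qquad(x\in X).
\end{equation}
In particular $A_x\Ec(x)=\Ec(Tx)$. This is the point at which injectivity is needed in \cite{BM}.

\subsection{Choosing the frame}

The failure of a frame to be equivariant is measured by the bounded functions
\begin{align*}
\alpha(x)&=|(\Id-u_{Tx}q_{Tx})A_xu_x|=|A_xu_x-u_{Tx}\bar A_x|,\\
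\beta(x)&=|w_{Tx}A_x(\Id-w_x)|=|w_{Tx}A_x-A_xw_x| .
\end{align*}
The next lemma is the only place where the numerical values in hypothesis (c) matter.

\begin{lem}\label{lem:choice}
There are a frame and constants $a,b\ge0$ such that $a^2\limsup n^2\rho_n<1$ and
\[
\sum_{i=0}^{n-1}\alpha(T^ix)\le an+b,\qquad\sum_{i=0}^{n-1}\beta(T^ix)\le an+b\qquad(x\in X,\ n\ge1).
\]
\end{lem}

\begin{proof}
\emph{Hilbert spaces.} Let $w_x$ be the orthogonal projection, and let $u_x$ be the isometric lift onto $\Fc(x)^\perp$. For a unit vector $z\in Z(x)$, the component of $A_xu_xz$ in $\Fc(Tx)^\perp$ has norm at least $\kappa$, by \eqref{eq:kappa}. Hence $\alpha^2\le1-\kappa^2$. Similarly, for a unit vector $e\in\Ec(Tx)$, the component of $A_x^*e$ in $\Ec(x)$ has norm at least $\kappa$. Hence $\beta^2\le1-\kappa^2$. We take $a=\sqrt{1-\kappa^2}<1$.

\emph{Banach spaces, $k\ge2$.} For a frame bounded by $(1+\delta)\sqrt k$ we have $\alpha,\beta\le2(1+\delta)\sqrt k$. Take this number for $a$, with $\delta$ small.

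\emph{Banach spaces, $k=1$.} Start with a frame $(u^0,w^0)$ bounded by $1+\delta$. Let $L_x=|\bar A_x|\in[\kappa,1]$. Put $t_x=1/2$ if $L_x>\sqrt2-1$ and $t_x=0$ otherwise, and define
\[
u_{Tx}=(1-t_x)u^0_{Tx}+t_xA_xu^0_x\bar A_x^{-1}.
\]
These maps are bounded and satisfy $q_xu_x=\Id$. With $y=T^{-1}x$,
\[
A_xu_x-u_{Tx}\bar A_x=(1-t_y-t_x)A_xu^0_x+t_yA_xA_yu^0_y\bar A_y^{-1}-(1-t_x)u^0_{Tx}\bar A_x,
\]
and therefore
\[
\alpha(x)\le(1+\delta)\big(1-t_y-t_x+t_y/L_y+(1-t_x)L_x\big).
\]
Sum the bracket along an orbit segment. Apart from bounded terms at the ends, each point $x$ contributes $1-2t_x+t_x/L_x+(1-t_x)L_x$. This equals $1+L_x$ when $L_x\le\sqrt2-1$ and $(L_x+1/L_x)/2$ otherwise, and in both cases it is at most $\sqrt2$.

For the projections, redefine $L_x=|A_x|_{\Ec(x)}|$, choose $t_x$ by the same rule, and put
\[
w_x=(1-t_x)w^0_x+t_x(A_x|_{\Ec(x)})^{-1}w^0_{Tx}A_x .
\]
The same calculation gives the same bound for $\beta(x)$, now with $y=Tx$. We take $a=(1+\delta)\sqrt2$ with $\delta$ small.
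\end{proof}

\subsection{Almost multiplicativity of volume growth}\label{ss:bootstrap}

We come to the main step.

\begin{prop}\label{prop:bounded}
The quantity $\Omega=\sup\{\omega_x(l,n):x\in X,\ l,n\ge0\}$ is finite.
\end{prop}

\begin{proof}
We use the frame of Lemma \ref{lem:choice}. Choose $r>\limsup n^2\rho_n$ and $\eta>0$ so that
\[
p:=r(a^2+\eta)<1 .
\]

\emph{Step 1: the second difference as a determinant.} For large $n$, let $S$ be the Schur complement associated with $P=A^n_{Tx}$ by Lemma \ref{lem:frame}, and put
\[
\Delta=w_{T^{n+2}x}A_{T^{n+1}x}SA_xu_x=M^{n+2}_x-M^{n+1}_{Tx}(M^n_{Tx})^{-1}M^{n+1}_x .
\]
Then $\Theta^n_x=(M^{n+2}_x)^{-1}\Delta$ is an endomorphism of $Z(x)$, and
\begin{equation}\label{eq:cross}
\frac{\Det M^{n+1}_{Tx}\,\Det M^{n+1}_x}{\Det M^n_{Tx}\,\Det M^{n+2}_x}=|\det(\Id-\Theta^n_x)| .
\end{equation}
Parts (i) and (iii) of Lemma \ref{lem:frame}, with \eqref{eq:Fn}, give
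$|\Theta^n_x|\le\big(\alpha(x)\beta(T^{n+1}x)+o(1)\big)\rho_n$.
We may therefore fix $N\ge1$ such that, for $n\ge N$, Lemma \ref{lem:frame} applies and
\begin{equation}\label{eq:Theta}
|\Theta^n_x|\le r\big(\alpha(x)\beta(T^{n+1}x)+\eta\big)n^{-2}.
\end{equation}

Let $\lambda_1,\dots,\lambda_k$ be the complex eigenvalues of $\Theta^n_x$, in order of decreasing modulus. The product $\lambda_1\cdots\lambda_s$ is an eigenvalue of the matrix of $s\times s$ minors of $\Theta^n_x$. Hence, by \eqref{eq:det}, Lemma \ref{lem:frame}(iv) and \eqref{eq:FI},
\begin{equation}\label{eq:eigen}
|\lambda_s|^s\lesssim D_s(\Theta^n_x)\lesssim\frac{D_{k-s}(M^{n+2}_x)}{\Det M^{n+2}_x}\,D_s(S)\lesssim G_s(A^n_{Tx})\qquad(1\le s\le k).
\end{equation}

\emph{Step 2: summing over a rectangle.} Fix $x$, and write $\Theta_{ij}=\Theta^{i+j}_{T^{-i-1}x}$ and $\mu(i,j)=\Det M^{i+j}_{T^{-i}x}$. For $l,l'\ge N$, the identity \eqref{eq:cross} telescopes to
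\begin{equation}\label{eq:rect}
\prod_{i=N}^{l-1}\prod_{j=N}^{l'-1}|\det(\Id-\Theta_{ij})|=\frac{\mu(l,N)\,\mu(N,l')}{\mu(N,N)\,\mu(l,l')}\asymp\omega_x(l,l'),
\end{equation}
where the comparison uses Lemma \ref{lem:frame}(iv) and \eqref{eq:FI}. If $l<N$ or $l'<N$, then $\omega_x(l,l')\lesssim1$ by \eqref{eq:FI}.

Put $\alpha_i=\alpha(T^{-i-1}x)$ and $\beta_j=\beta(T^jx)$. For a non-negative non-increasing sequence $(h_i)$, Lemma \ref{lem:choice} and summation by parts give
\[
\sum_{i=N}^{n-1}\alpha_ih_i\le a\sum_{i=N}^{n-1}h_i+bh_N ,
\]
and likewise for $\beta$. Apply this first in $i$, with $h_i=(i+j)^{-2}$, using $\sum_{i\ge1}(i+j)^{-2}\le1/j$. Then apply it in $j$, with $h_j=1/j$. From \eqref{eq:Theta} we obtain
\begin{equation}\label{eq:logsum}
\sum_{i,j=N}^{n-1}|\Theta_{ij}|\le r\sum_{i,j=N}^{n-1}\frac{\alpha_i\beta_j+\eta}{(i+j)^2}\le p\log n+O(1).
\end{equation}

\emph{Step 3: removing the eigenvalues one at a time.} For $0\le s\le k$ consider the assertion
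\[
(H_s)\qquad|\lambda_i(\Theta^n_x)|\lesssim n^{2p-4}\quad\text{for all }i>s,\ x\in X,\ n\ge N .
\]
The assertion $(H_k)$ is empty. Suppose that $(H_s)$ holds. Then
\[
\log|\det(\Id-\Theta_{ij})|\le s|\Theta_{ij}|+O\big((i+j)^{2p-4}\big).
\]
Since $p<1$, the last term is summable over all $i,j\ge N$. So \eqref{eq:rect} and \eqref{eq:logsum} give
\begin{equation}\label{eq:poly}
\omega_x(l,l')\lesssim n^{sp}\qquad(x\in X,\ l,l'\le n).
\end{equation}
If $s\ge1$, split $A^n_x$ into two products of lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. By the first part of \eqref{eq:G}, each of them has $G_s\lesssim n^{-2s}$. The second part of \eqref{eq:G} and \eqref{eq:poly} then give
\[
G_s(A^n_x)\lesssim n^{2sp}\,n^{-4s}.
\]
By \eqref{eq:eigen}, $|\lambda_s|\lesssim n^{2p-4}$, so $(H_{s-1})$ holds. After $k$ steps we reach $(H_0)$, and \eqref{eq:poly} with $s=0$ is the proposition.
\end{proof}

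\subsection{Transversality and domination}\label{ss:transverse}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
The number $\Omega$ does not depend on the frame, so we may now use a frame bounded by $2\sqrt k$. Taking determinants in \eqref{eq:lim3} and \eqref{eq:lim1}, and using Lemma \ref{lem:frame}(iv), we find
\begin{equation}\label{eq:dets}
\Det(q_x|_{\Ec(x)})\gtrsim_k\Omega^{-1},\qquad\Det(A^n_x|_{\Ec(x)})\gtrsim_k\Omega^{-1}D_k(A^n_x).
\end{equation}
By \eqref{eq:det}, the first inequality gives $m(q_x|_{\Ec(x)})\gtrsim_k\Omega^{-1}$. Hence $V=\Ec(x)\oplus\Fc(x)$, and the projection $\pi_x=(q_x|_{\Ec(x)})^{-1}q_x$ satisfies $|\pi_x|\lesssim_k\Omega$. By \eqref{eq:det} and \eqref{eq:Dc}, the second inequality gives
\[
m(A^n_x|_{\Ec(x)})\gtrsim_k\Omega^{-1}c_k(A^n_x).
\]

Now let $v\in\Fc(x)$ be a unit vector, and let $\ell$ be a unit functional norming $A^n_xv$. We estimate $D_{k+1}(A^n_x)$ from below. As vectors we take the basis of $\Ec(x)$ together with $v$. As functionals we take norm-one extensions of the coordinate functionals of $\Ec(T^nx)$ together with $\ell\circ(\Id-\pi_{T^nx})$. The resulting matrix is block triangular, so
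\[
\Det(A^n_x|_{\Ec(x)})\,|A^n_xv|\lesssim_k\Omega\,D_{k+1}(A^n_x).
\]
With \eqref{eq:dets} and \eqref{eq:Dc} this yields $|A^n_x|_{\Fc(x)}|\lesssim_k\Omega^2c_{k+1}(A^n_x)$.

The sequence $\sup_x|A^n_x|_{\Fc(x)}|/m(A^n_x|_{\Ec(x)})$ is submultiplicative, and we have just shown that it is $O(\rho_n)$. It therefore tends to zero exponentially, which is \eqref{eq:dom}. The splitting is uniform by \eqref{eq:kappa} and the bound on $\pi_x$. Its continuity, for a continuous cocycle, was proved in Lemmas \ref{lem:upper} and \ref{lem:lower}. Finally $\Omega\le k^{k/2}\Lambda$ by \eqref{eq:omega}, which gives \eqref{eq:bounds}.
\end{proof}

\subsection{The converse, and cocycles over a compact space}\label{ss:converse}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Proposition \ref{prop:hard} shows that (c) implies (a) and \eqref{eq:bounds}, and (b) clearly implies (c). Assume (a), and let $\kappa>0$ be the infimum in \eqref{eq:uniform}. For $n\ge0$ we have
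\[
c_{k+1}(A^n_{Tx})\le|A^n_{Tx}|_{\Fc(Tx)}|\le K\tau^nm(A^n_{Tx}|_{\Ec(Tx)})
\]
and
\[
c_k(A^{n+2}_x)\ge m(A^{n+2}_x|_{\Ec(x)})\ge\kappa^2|A_{T^{n+1}x}|\,m(A^n_{Tx}|_{\Ec(Tx)})\,|A_x|>0 .
\]
Thus $\rho_n\le K\kappa^{-2}\tau^n$, which is (b). In particular $\Lambda$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). The functions $m(A_x|_{\Ec(x)})$ and
\[
|\pi_x|^{-1}=\inf\{|e-f|:e\in\Ec(x),\ |e|=1,\ f\in\Fc(x)\}
\]
are positive and continuous. By compactness they are bounded away from zero, and $|A_x|$ is bounded away from zero and infinity. So the splitting is uniform, and Theorem \ref{thm:uniform} gives (b). Since $|A_x|$ is bounded, (b) implies (c) and (d).

Assume (c), or assume (d) in a Hilbert space. Then $\rho_n<\infty$ for large $n$, so every $A^n_x$ has rank at least $k$. By continuity and compactness, $\inf_xc_k(A^n_x)>0$ for each $n$, so every $\rho_n$ is finite. Proposition \ref{prop:hard} now gives (a).
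\end{proof}

\section{Injective cocycles, flows and representations}\label{sec:consequences}

\begin{proof}[Proof of Theorem \ref{thm:injective}]
Both conditions are necessary, by Theorem \ref{thm:main}(b) and the boundedness of $|A_x|$.

Suppose that every $A_x$ is injective and that $\eps_n=o(n^{-2})$. After multiplying by a constant we may assume $|A_x|\le1$. By Lemma \ref{lem:upper}, the subspaces $E_n$ converge uniformly to a continuous family $\Ec$. As in \cite{BM}, injectivity and compactness give $\kappa>0$ such that $m(A_x|_{\Ec(x)})\ge2\kappa$ for all $x$. Then $m(A_x|_{E_n(x)})\ge\kappa$ for large $n$, and by \eqref{eq:R}
\[
c_k(A^{n+1}_x)\ge c_k(A_{T^nx}R^n_x)-|A^n_x-R^n_x|\ge(\kappa-o(1))\,c_k(A^n_x).
\]
Applying this with $n+1$ in place of $n$ gives $\rho_n\lesssim\eps_n$ for large $n$. Theorem \ref{thm:main} now applies.

If every $A_x$ has dense range, then $(A_{T^{-1}x})^*$ generates an injective cocycle over $T^{-1}$, with iterates $(A^n_{T^{-n}x})^*$. By Lemma \ref{lem:D}, $c_j(P^*)\asymp_kc_j(P)$ for $j\le k+1$. So the adjoint cocycle satisfies the hypothesis just treated, and its sequence $(\rho_n)$ is comparable to that of $A$. Again $\rho_n=o(n^{-2})$.
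\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
A dominated splitting for $B$ is one for $A$. Conversely, let $\Ec\oplus\Fc$ be the splitting for $A$ given by Proposition \ref{prop:hard}. Since $|A_x|\asymp1$, both \eqref{eq:bounds} and \eqref{eq:FI} are available. Let $0\le s\le1$ and $y=\phi^sx$. The identity $A^{n+1}_x=B^{1-s}_{T^ny}A^n_yB^s_x$ and \eqref{eq:FI} give $c_k(A^n_x)\lesssim c_k(A^n_y)$. The same argument with $(y,Tx)$ in place of $(x,y)$ gives the reverse inequality. We will also use the identity $A^n_yB^s_x=B^s_{T^nx}A^n_x$.

If $v\in\Fc(x)$, then
\[
c_k(A^n_y)|\pi_yB^s_xv|\lesssim|A^n_y\pi_yB^s_xv|=|\pi_{T^ny}B^s_{T^nx}A^n_xv|\lesssim c_{k+1}(A^n_x)|v| .
\]
Dividing by $c_k(A^n_y)$ and letting $n\to\infty$ shows that $B^s_xv\in\Fc(y)$.

If $v\in\Ec(x)$, write $v=A^n_{T^{-n}x}v_n$ with $|v_n|\lesssim|v|/c_k(A^n_{T^{-n}x})$. Then
\[
|(\Id-\pi_y)B^s_xv|=|A^n_{T^{-n}y}(\Id-\pi_{T^{-n}y})B^s_{T^{-n}x}v_n|\lesssim\frac{c_{k+1}(A^n_{T^{-n}y})}{c_k(A^n_{T^{-n}y})}|v|\to0,
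\]
so $B^s_xv\in\Ec(y)$.

Finally, $A_x=B^{1-s}_yB^s_x$ gives $m(B^s_x|_{\Ec(x)})\gtrsim1$. Hence $B^s_x\Ec(x)=\Ec(y)$, and \eqref{eq:dom} extends from integer times to real times.
\end{proof}

For Corollary \ref{cor:groups} we argue directly from Lemma \ref{lem:four}, since a geodesic word need not extend to a two-sided infinite geodesic.

\begin{proof}[Proof of Corollary \ref{cor:groups}]
We abbreviate $D_k(\varphi(g))$ to $D_k(g)$, and similarly for $G_1$. Write $g$ as a geodesic word, and normalize the operator of each letter to have norm one. Subwords are geodesic, and the finitely many generators act invertibly. So there is a sequence of finite numbers $\rho'_j=o(j^{-2})$, independent of $g$, such that Lemma \ref{lem:four} applies with $\rho=\rho'_j$ to every subword of length $j+2$.

Cut the word as $g=g''g'$ with $|g'|=l\ge1$. Telescoping as in Lemma \ref{lem:omega} gives
\[
\frac{D_k(g')D_k(g'')}{D_k(g)}\le k^{k/2}\exp\Big(4k^4\sum_{j\ge0}\min\{j+1,l\}\rho'_j\Big)\le C\sqrt l,
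\]
where $C$ is independent of $g$ and $l$, because the sum is $o(\log l)$ as $l\to\infty$. By \eqref{eq:G}, $G_1(g)\le C^2l\,G_1(g')G_1(g'')$. Now $G_1(g')=o(l^{-2})$, so we may fix $l$ such that $G_1(g)\le G_1(g'')/2$ for every such factorization. Iterating, and recalling that $G_1\asymp_kc_{k+1}/c_k$, gives the result.
\end{proof}

\section{Counterexamples and sharpness of the threshold}\label{sec:examples}

In this section we prove Theorem \ref{thm:examples}. It suffices to treat $k=1$. Indeed, given an example $A$ of index one, take its direct sum with $L\Id$ on a space of dimension $k-1$, where $L=\sup_x|A_x|$. We use the orthogonal sum in (i)--(iii) and the $\ell^1$ sum in (iv). The numbers $c_k$ and $c_{k+1}$ of each iterate of the sum are the numbers $c_1$ and $c_2$ of $A^n_x$, and for constant cocycles $\rho_n$ is unchanged.

To exclude a splitting in (i) and (ii) we use the following observation. A continuous dominated splitting over a compact space forces $c_k(A^n_x)\ge m(A^n_x|_{\Ec(x)})\ge\kappa^n$ for some $\kappa>0$. So it is enough to show that $c_k(A^n_x)$ decays faster than every exponential.

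\subsection{A smooth cocycle over a rotation}

Let $T$ be the rotation of $\R/\Z$ by the golden mean. Put $f(0)=0$ and $f(x)=\exp(-1/\sin^2\pi x)$ otherwise, and define
\[
A_x=\begin{pmatrix}f(x)&1\\0&f(x)\end{pmatrix}.
\]
With $f_j=f(T^jx)$ and indices running from $0$ to $n-1$,
\[
A^n_x=\begin{pmatrix}p&q\\0&p\end{pmatrix},\qquad p=\prod_jf_j,\qquad q=\sum_i\prod_{j\ne i}f_j .
\]
At most one $f_j$ vanishes, so $q>0$ for $n\ge1$. Every orbit segment of length $n$ of this rotation is $O(1/n)$-dense, so $\min_jf_j\le e^{-\gamma n^2}$ for some constant $\gamma>0$. Since $p\le q\min_jf_j$, we obtain
\[
\sigma_2(A^n_x)=\frac{p^2}{\sigma_1(A^n_x)}\le\frac{p^2}q\le e^{-\gamma n^2}p .
\]
Extending the product by one factor, at either end, gives a matrix whose upper right entry is positive and at least $p$. Therefore
\[
\max\{\sigma_2(A^n_x),\sigma_2(A^n_{Tx})\}\le e^{-\gamma n^2}\sigma_1(A^{n+1}_x),\qquad\sigma_1(A^{n+1}_x)>0 .
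\]
So \eqref{eq:BM} holds, for any $\tau\in(0,1)$ and a suitable $K$. On the other hand, each term of $q$ contains the factors from $\lfloor n/2\rfloor$ consecutive points of the orbit. Hence $|A^n_x|\le(n+1)\exp(-\gamma\lfloor n/2\rfloor^2)$, and (i) is proved.

\subsection{A single compact operator}

On the space $\ell^2$ of sequences $v=(v_i)_{i\ge0}$ define a compact operator by
\[
(Av)_0=0,\qquad(Av)_i=2^{-i}v_0+4^{-i}v_{i+1}\quad(i\ge1).
\]
Put $\xi_{i,n}=\prod_{j=i}^{i+n-2}4^{-j}$. By induction, $(A^nv)_i=\xi_{i,n}(Av)_{i+n-1}$ for $i,n\ge1$. Thus $|A^n|\le\xi_{1,n}|A|$ decays faster than every exponential. Testing on $v=(1,0,0,\dots)$ gives
\[
|A^{n+1}|\ge2^{-n-1}\xi_{1,n+1}=2^{-n-3}\xi_{2,n}.
\]
On the hyperplane $(A^nv)_1=0$ we have $|v_0|\le2^{-n}|v|$, and so
\[
|A^nv|\le\xi_{2,n}\Big(|v_0|\Big(\sum_{j>n}4^{-j}\Big)^{1/2}+4^{-n-1}|v|\Big)\le\Big(\frac1{\sqrt3}+\frac14\Big)4^{-n}\xi_{2,n}|v| .
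\]
It follows that $c_2(A^n)<8\cdot2^{-n}c_1(A^{n+1})$, which proves (ii).

\subsection{Unipotent matrices}

Let $U=\Id+N$ act on a normed plane, where $N\ne0$ and $N^2=0$. Then $|U^{\pm n}|=n|N|+O(1)$ and $c_2(U^n)=|U^{-n}|^{-1}$. For the constant cocycle $U$ we therefore have
\[
n^2\rho_n\to\frac{|U|^2}{|N|^2}>0,
\]
and by Theorem \ref{thm:main} there is no dominated splitting.

In the Euclidean plane, take $N=\left(\begin{smallmatrix}0&t\\0&0\end{smallmatrix}\right)$ with $t>0$. Then $|U|/|N|=(t+\sqrt{t^2+4})/(2t)$ takes every value in $(1,\infty)$, which proves (iii). For the $\ell^1$ norm, let $s=1+\sqrt2$ and take
\[
N=\begin{pmatrix}1&s\\-1/s&-1\end{pmatrix},\qquad U=\begin{pmatrix}2&s\\-1/s&0\end{pmatrix}.
\]
The operator norm is the largest absolute column sum, so $|U|=s$ and $|N|=s+1=s\sqrt2$. This proves (iv), and completes the proof of Theorem \ref{thm:examples}. The same matrices show that $o$ cannot be replaced by $O$ in Theorem \ref{thm:injective} or in Corollary \ref{cor:groups}.

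\begin{rmk}
The upper limit in Theorem \ref{thm:main} cannot be replaced by a lower limit. Over a two-point orbit, let $A_x$ alternate between $\Id$ and $U=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. There is no dominated splitting, yet along even $n$ we have $n^2\rho_n\to4|U|/t^2$, which is arbitrarily small for large $t$.
\end{rmk}

\end{document}
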